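\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\Leb}{\mathcal L^2}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\step}[2]{\par\medskip\noindent{\bf Step #1. #2.} }

\title[Diffeomorphic approximation in Banach function spaces]{Smooth and diffeomorphic approximation of planar Sobolev homeomorphisms in Banach function spaces}
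\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A planar Sobolev homeomorphism is a limit of diffeomorphisms in $W^1X$ if and only if it is a limit of smooth maps. We prove this on every open set and for every rearrangement invariant space $X$, including $L^\infty$. We also prove it for every Banach function space with absolutely continuous norm, rearrangement invariant or not. The equivalence fails for general Banach function spaces, and it fails for weighted Lebesgue spaces in dimension three.
\end{abstract}

\maketitle

\section{Introduction and main results}

In nonlinear elasticity one minimises energies of the form $\int_\Omega W(Df)\,dx$ among injective deformations. The regularity theory and the numerical treatment of such problems lead to the Ball--Evans question \cite{Ball}: is every Sobolev homeomorphism a limit of diffeomorphisms? Mollification gives smooth approximations, but they need not be injective.

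In the plane the answer is positive. This was proved by Iwaniec, Kovalev and Onninen \cite{IKO} in $W^{1,p}$ for $1<p<\infty$, by Hencl and Pratelli \cite{HP} in $W^{1,1}$, and by Campbell \cite{C} in Orlicz--Sobolev spaces under the $\Delta_2$ condition. In dimension three, a positive answer in $W^{1,p}$, $1\le p<\infty$, has been announced in \cite{OAI}. Piecewise affine homeomorphisms in dimensions three and four are smoothed in rearrangement invariant (r.i.) norms in \cite{CDV}.

The work closest to ours is that of Campbell, Greco, Schiattarella and Soudsk\'y \cite{CGSS}. They consider the space $W^1X$, normed by $\|f\|_X+\|Df\|_X$, and prove diffeomorphic approximation under three assumptions: the planar domain is finitely connected, the Banach function space $X$ is r.i., and $X$ has the Lebesgue point property. The last is a version of the Lebesgue differentiation theorem in the norm of $X$, see \cite{CCPS}. They conjecture that it is necessary.

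We show that none of the three assumptions is needed when the norm is absolutely continuous. For an arbitrary r.i.\ space we determine exactly which homeomorphisms can be approximated.

\begin{definition}
Let $X=X(\Omega)$ be a Banach function space. A measurable function $u$ has \emph{locally absolutely continuous norm} if, for each compact $K\subset\Omega$, we have $\|u\chi_E\|_X\to0$ as $\Leb(E)\to0$, $E\subset K$. We say that $X$ satisfies \emph{condition} (A) if the constant function $1$ has this property.
\end{definition}

Every space with absolutely continuous norm satisfies (A), and so do $L^{p,\infty}$, $1<p<\infty$, and $\exp L$. All diffeomorphisms in our statements are of class $C^\infty$.

\begin{thm}\label{main}
Let $\Omega\subset\R^2$ be open and let $X(\Omega)$ be a Banach function space which is rearrangement invariant or satisfies {\rm(A)}. For a homeomorphism $f\in W^{1,1}_{\rm loc}(\Omega,\R^2)$ the following are equivalent.
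\begin{enumerate}[\upshape(i)]
\item For every $\eps>0$ there is $F\in C^\infty(\Omega,\R^2)$ with $\|DF-Df\|_X<\eps$.
\item For every $\eps>0$ there is a diffeomorphism $g$ of $\Omega$ onto $f(\Omega)$ with
\[
\|Dg-Df\|_X+\|g-f\|_X+\|g-f\|_{L^\infty}<\eps .
\]
\end{enumerate}
If $X$ is rearrangement invariant, they are also equivalent to
\begin{enumerate}[\upshape(i)]\setcounter{enumi}{2}
\item $|Df|$ has locally absolutely continuous norm, or $f\in C^1(\Omega,\R^2)$.
\end{enumerate}
\end{thm}

\begin{remark}
The Lebesgue point property implies local absolute continuity of the norm \cite[Proposition 3.1]{CCPS}, so Theorem~\ref{main} contains the main theorem of \cite{CGSS}. It also applies to every homeomorphism in $W^1L^{p,q}$ with $1<p<q<\infty$. These Lorentz spaces lack the Lebesgue point property \cite{CCPS}, which is therefore not necessary. Among the spaces which are not r.i., the equivalence of (i) and (ii) covers weighted Lebesgue spaces and the spaces $L^{p(\cdot)}$ with bounded exponent. No Muckenhoupt or log-H\"older condition is required, and smooth maps need not be dense.
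\end{remark}

\begin{remark}
The hypothesis on $X$ cannot be dropped. In Example~\ref{ex1} we have (i) but not (ii), for a variable Lebesgue space whose exponent takes the values $1$ and $\infty$. In $\R^3$ the implication fails even for a weighted $L^1$ space, see Example~\ref{ex2}. We do not know whether the r.i.\ part of Theorem~\ref{main} holds in $\R^3$.
\end{remark}

Theorem~\ref{main} rests on two pointwise results. By a \emph{gauge} we mean a positive continuous function on $\Omega$, and $|A|$ denotes the Hilbert--Schmidt norm of a matrix. The first result says that a smooth map which is close to a homeomorphism can be made injective almost without increasing its derivative at any point.

\begin{thm}\label{dom}
Let $\Omega\subset\R^2$ be open, let $f\colon\Omega\to f(\Omega)\subset\R^2$ be a homeomorphism and let $\eps$ be a gauge. There is a gauge $\eta$ with the following property. For every $F\in C^1(\Omega,\R^2)$ with $|F-f|<\eta$ and every gauge $\kappa$ there is a diffeomorphism $g$ of $\Omega$ onto $f(\Omega)$ such that
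\[
|g-f|<\eps\quad\text{and}\quad |Dg|\le(1+\eps)|DF|+\kappa\qquad\text{everywhere in }\Omega .
\]
\end{thm}

The second result covers $X=L^\infty$. It allows an arbitrary critical set.

\begin{thm}\label{C1}
Let $\Omega\subset\R^2$ be open and let $f\in C^1(\Omega,\R^2)$ be a homeomorphism. For every gauge $\eps$ there is a diffeomorphism $g$ of $\Omega$ onto $f(\Omega)$ with $|g-f|+|Dg-Df|<\eps$ in $\Omega$.
\end{thm}

Theorem~\ref{dom} also gives an approximating sequence which does not depend on the r.i.\ space, and whose norms converge even when (iii) fails.

\begin{cor}\label{universal}
Let $\Omega\subset\R^2$ be open and let $f\in W^{1,1}_{\rm loc}(\Omega,\R^2)$ be a homeomorphism. There are diffeomorphisms $g_k$ of $\Omega$ onto $f(\Omega)$, converging uniformly to $f$, such that $\|Dg_k\|_X\to\|Df\|_X$ for every r.i.\ space $X$, and $\|Dg_k-Df\|_X\to0$ for every r.i.\ space $X$ in which $|Df|$ has absolutely continuous norm.
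\end{cor}

\subsection{An outline of the proof of Theorem~\ref{main}}

The proofs in \cite{HP,C,CGSS} classify the squares of a grid by the behaviour of $Df$ at Lebesgue points. We start instead from a smooth approximation $F$ and restore injectivity by shortening the images of edges.

We interpolate $F$ on a fine mesh of right triangles. On such a triangle $|DF|$ is an increasing function of the lengths of the images of the two legs. We also fix a much coarser triangulation of the target. Using Lemma~\ref{straight}, we change $F$ slightly so that a graph in the domain is mapped homeomorphically onto the edges of the coarse triangulation. In each face of this graph we minimise an energy which becomes infinite when an image edge reaches a prescribed length. The minimiser is discrete harmonic with positive weights, so it is injective by the theorem of Tutte \cite{T} and Floater \cite{F}. Smoothing gives Theorem~\ref{dom}. Strict convexity of the Hilbert--Schmidt norm then turns the pointwise bound into convergence in $X$, as in Visintin \cite{V}.

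Harmonic replacement on preimages of convex cells is the method of \cite{IKO}. The relation between shortening a map of a disc, the saddle property and monotonicity was studied by Petrunin and Stadler \cite{PS1,PS2}. Both ideas lie behind Lemma~\ref{tutte}.

\section{Preliminaries}

We write $B(x,r)$ for an open disc and $N(S,\delta)$ for the closed $\delta$-neighbourhood of a set $S$. Given a locally finite family of compact sets $K_j\subset\Omega$ and numbers $c_j>0$, there is a gauge which is smaller than $c_j$ on $K_j$ for all $j$. We use this without comment.

We fix a locally finite cover of $\Omega$ by open discs $O_j\Subset\Omega$, $j\ge1$, and a smooth partition of unity $\psi_j$ with $\supp\psi_j\subset O_j$. If $F=\sum_j\psi_jF_j$, then for any map $h$
\begin{equation}\label{glue}
DF=\sum_j\psi_jDF_j+\sum_j(F_j-h)\otimes\nabla\psi_j .
\end{equation}

Triangulations are locally finite and consist of closed straight triangles. The star $\St(a)$ of a vertex $a$ is the union of the triangles containing it. A map $G$ is \emph{$\T$-affine} if it is continuous and affine on each $T\in\T$. Its derivative on $T$ is denoted by $D_TG$, and we put $|G(e)|=|G(a)-G(b)|$ for an edge $e=[a,b]$. If $T$ is a right triangle with legs $e_1,e_2$, then
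\begin{equation}\label{legs}
|D_TG|^2=\frac{|G(e_1)|^2}{|e_1|^2}+\frac{|G(e_2)|^2}{|e_2|^2}.
\end{equation}

\subsection{Banach function spaces}

We follow \cite{BS}. For spaces which are not r.i.\ we only use that the norm is monotone, and that $\chi_K\in X$ and $\int_K|u|\le C_K\|u\|_X$ for compact $K\subset\Omega$. In particular $X$ contains gauges of arbitrarily small norm.

Let $u^*$ be the non-increasing rearrangement of $|u|$ and $u^{**}(s)=\frac1s\int_0^su^*$. If $X$ is r.i., then $L^1\cap L^\infty\hookrightarrow X$, and the Hardy--Littlewood--P\'olya principle \cite[Chapter 2, Section 4]{BS} gives
\begin{equation}\label{HLP}
u^{**}\le v^{**}+w^{**}\quad\Longrightarrow\quad\|u\|_X\le\|v\|_X+\|w\|_X .
\end{equation}
The fundamental function of $X$ is $\varphi_X(s)=\|\chi_E\|_X$, where $\Leb(E)=s$. Condition (A) then means that $\varphi_X(0+)=0$. If it fails, then $X\hookrightarrow L^\infty$.

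\begin{lemma}\label{smoothfine}
Let $X$ satisfy {\rm(A)} and let $f\in W^{1,1}_{\rm loc}(\Omega,\R^2)$ be continuous. Assume that for each disc $O\Subset\Omega$ there are $F_n\in C^\infty(\overline O,\R^2)$ with
\begin{equation}\label{localH}
\|(DF_n-Df)\chi_O\|_X\to0 .
\end{equation}
Then $|Df|$ has locally absolutely continuous norm. Moreover, for every gauge $\eta$ and all $\delta_j>0$ there is $F\in C^\infty(\Omega,\R^2)$ with $|F-f|<\eta$ and $\|(DF-Df)\chi_{O_j}\|_X<\delta_j$ for all $j$.
\end{lemma}

\begin{proof}
The first claim follows from (A), since for $E\subset O$
\[
\|Df\chi_E\|_X\le\|(DF_n-Df)\chi_O\|_X+\|DF_n\|_{L^\infty(O)}\|\chi_E\|_X .
\]
After adding constants, $F_n\to f$ in $L^1(O)$ by the Poincar\'e inequality. Fix $t>0$, a smooth $f_0$ with $|f_0-f|<t$ on $\overline O$, and a smooth Lipschitz map $\Theta\colon\R^2\to B(0,3t)$ which is the identity on $B(0,2t)$. Put
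\[
\tilde F_n=f_0+\Theta(F_n-f_0),\qquad E_n=O\cap\{|F_n-f|\ge t\}.
\]
Then $|\tilde F_n-f|<4t$ and $\Leb(E_n)\to0$. On the open set $O\setminus E_n$ we have $\tilde F_n=F_n$. On $E_n$ we have $|D\tilde F_n-Df|\le C(1+|Df|+|DF_n-Df|)$, with $C$ independent of $n$. Hence $\tilde F_n$ also satisfies \eqref{localH}.

Thus on each $O_i$ we can approximate $f$ uniformly and $Df$ in $X$ at the same time. We glue these approximations by \eqref{glue}. Each $O_j$ meets only finitely many $O_i$, so all the required inequalities can be achieved.
\end{proof}

\begin{lemma}\label{stable}
Let $f\in W^{1,1}_{\rm loc}(\Omega,\R^2)$ and let $|Df|$ have locally absolutely continuous norm in $X$. For every disc $O\Subset\Omega$ and $\eps>0$ there is $\delta>0$ such that every $g\in W^{1,1}(O,\R^2)$ with
\[
\|g-f\|_{L^\infty(O)}\le\delta\quad\text{and}\quad\|(|Dg|-|Df|)_+\chi_O\|_X\le\delta
\]
satisfies $\|(Dg-Df)\chi_O\|_X<\eps$.
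\end{lemma}

\begin{proof}
Let $g_n$ satisfy the assumptions with $\delta=1/n$. Let $G_n(x)$ be the projection of $Dg_n(x)$ onto the ball $\{A:|A|\le|Df(x)|\}$. Then $(G_n-Dg_n)\chi_O\to0$ in $X$ and in $L^1$, so $G_n\to Df$ in distributions. Since $|G_n|\le|Df|$, this convergence is weak in $L^1(O)$, and
\[
\int_{O\cap\{Df\ne0\}}\frac{|G_n-Df|^2}{|Df|}\le2\int_{O\cap\{Df\neq0\}}(Df-G_n):\frac{Df}{|Df|}\longrightarrow0 .
\]
Also $G_n=0$ where $Df=0$. Hence $G_n\to Df$ in measure. For each $t>0$,
\[
\|(G_n-Df)\chi_O\|_X\le t\|\chi_O\|_X+2\|Df\chi_{O\cap\{|G_n-Df|>t\}}\|_X ,
\]
and the last term tends to zero. Therefore $\|(Dg_n-Df)\chi_O\|_X\to0$.
\end{proof}

\subsection{Extension and smoothing results}

We use two published theorems. In a triangulated disc, a \emph{dividing edge} is an interior edge with both endpoints on the boundary.

\begin{thm}[{\cite[Theorem 4.1]{F}}]\label{floater}
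Let $\T$ be a triangulation of a closed polygonal disc $\Delta$. Let $h\colon\Delta\to\R^2$ be $\T$-affine and map $\partial\Delta$ homeomorphically onto the boundary of a convex polygon $P$. Assume that the value of $h$ at each interior vertex is a convex combination, with strictly positive coefficients, of its values at the neighbouring vertices. Then $h$ is injective if and only if no dividing edge is mapped into $\partial P$.
\end{thm}

\begin{thm}[{\cite[Theorem 2.4]{CGSS}, based on \cite{HP}}]\label{ext}
Let $Q$ be a square and let $\varphi\colon\partial Q\to\R^2$ be injective and finitely piecewise linear, with speed at most $L$. Then $\varphi$ extends to a finitely piecewise affine homeomorphism $h$ on $Q$ with $|Dh|\le CL$, where $C$ is an absolute constant.
\end{thm}

By a fixed piecewise affine change of variables, Theorem~\ref{ext} holds also on isosceles right triangles. We need it only for Theorem~\ref{C1}. The extension result behind Theorem~\ref{dom} is the following one.

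\begin{lemma}\label{tutte}
Let $\T$ be a triangulation of a closed polygonal disc $\Delta$ and let $P$ be a triangle. Let $G\colon\Delta\to\R^2$ be $\T$-affine, map $\partial\Delta$ homeomorphically onto $\partial P$, and map no dividing edge into $\partial P$. Let numbers $\ell_e>|G(e)|$ be given for all edges $e$. Then there is a $\T$-affine homeomorphism $h\colon\Delta\to P$ with $h=G$ on $\partial\Delta$ and $|h(e)|<\ell_e$ for all $e$.
\end{lemma}

\begin{proof}
Identify a $\T$-affine map equal to $G$ on $\partial\Delta$ with its values at the interior vertices. The maps with $|h(e)|<\ell_e$ for all $e$ form a bounded open set containing $G$. The function
\[
\mathcal E(h)=\sum_e\frac1{\ell_e^2-|h(e)|^2}
\]
tends to infinity at the boundary of this set, so it has a minimiser $h$ in it. At each interior vertex $a$ we get
\[
\sum_{e=[a,b]}\frac{h(a)-h(b)}{(\ell_e^2-|h(e)|^2)^2}=0 .
\]
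By Theorem~\ref{floater}, $h$ is injective. Its image is the disc bounded by $\partial P$.
\end{proof}

\begin{lemma}\label{degree}
Let $h\colon\Omega\to\Omega'$ be a homeomorphism of planar domains. If $g\colon\Omega\to\R^2$ is continuous, locally injective and $|g-h|<\frac12\min\{1,\dist(h,\partial\Omega')\}$, then $g$ is a homeomorphism onto $\Omega'$.
\end{lemma}

\begin{proof}
The linear homotopy from the identity to $g\circ h^{-1}$ is a proper homotopy of maps $\Omega'\to\Omega'$. So $g\circ h^{-1}$ is a proper local homeomorphism of degree one. Since $\Omega'$ is connected, it is a covering with one sheet.
\end{proof}

The next lemma is a variant of the smoothing theorem of Mora-Corral and Pratelli \cite{MP}. We prove it because we cannot afford to lose a constant factor.

\begin{lemma}\label{smoothing}
Let $h\colon\Omega\to\Omega'$ be a $\T$-affine homeomorphism of planar domains. Let $A\colon\Omega\to\R^{2\times2}$ be continuous and let $m$ be a gauge with $|D_Th-A(x)|<m(x)$ for all $x\in T\in\T$. Assume that at each vertex $a$ either $|A(a)|<m(a)$, or all convex combinations of the matrices $D_Th$, $T\ni a$, are invertible. Then for every gauge $\eps$ there is a diffeomorphism $g\colon\Omega\to\Omega'$ with $|g-h|<\eps$ and $|Dg-A|<m$.
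\end{lemma}

\begin{proof}
We may assume that $h$ preserves orientation. Call a matrix $M$ \emph{admissible at $x$} if $\det M>0$ and $|M-A(x)|<m(x)$. This is an open condition on $(x,M)$.

\step{1}{The vertices}
Let $a$ be a vertex with $|A(a)|<m(a)$, say $a=h(a)=0$. Near $0$ we have $h(z)=ze^{\phi(\theta)}$, where $z=re^{i\theta}$. The complex function $\phi$ is continuous, $2\pi$-periodic and smooth on each closed sector, with $1+\operatorname{Im}\phi'>0$. For $c\in(0,1]$ and $t\in[0,1]$ the map $cze^{t\phi(\theta)}$ has Jacobian
\[
c^2e^{2t\operatorname{Re}\phi}(1+t\operatorname{Im}\phi')>0 .
\]
The ball $\{|M-A(0)|<m(0)\}$ is convex and contains the zero matrix. So the derivatives of this map are admissible at $0$ if $t=1$, and also if $c$ equals a sufficiently small $c_0$.

Let $(c,t)$ run from $(c_0,0)$ to $(c_0,1)$ and then to $(1,1)$, depending smoothly on $s\in[0,1]$. We get maps $k_s$ whose derivatives lie in a compact set of matrices admissible at $0$. Replace $h$ near $0$ by $k_{s(|z|)}(z)$, where $s(r)$ is smooth, vanishes near $0$ and equals $1$ for $r\ge r_0$. The derivative of the new map differs from $Dk_s$ by at most $Cr|s'(r)|$. We can make $r_0$ and $\sup r|s'(r)|$ arbitrarily small, by taking for $s$ a slowly varying function of $\log r$.

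Do this in small disjoint discs around all such vertices. The resulting map $\tilde h$ is continuous, smooth on each closed triangle and affine near the treated vertices. Its derivatives are admissible, and $|\tilde h-h|$ is below any prescribed gauge.

\step{2}{Mollification}
At every point $x$, all convex combinations of the matrices $D(\tilde h|_T)(x)$, $T\ni x$, are admissible. At an untreated vertex this follows from the hypothesis. At an interior point of an edge the two matrices differ by a matrix of rank at most one, so the determinant is affine on the segment between them. At all other points there is only one matrix.

By compactness there are $\rho_j>0$ with the following property. For $x\in\overline O_j$, every matrix within $\rho_j$ of the closed convex hull of the values of $D\tilde h$ on $B(x,\rho_j)$ is admissible at $x$. Put $g=\sum_i\psi_iF_i$, where $F_i$ is a mollification of $\tilde h$. Take the radius of mollification smaller than $\rho_j$ whenever $O_i\cap O_j\ne\emptyset$, and so small that $|\sum_i(F_i-\tilde h)\otimes\nabla\psi_i|<\rho_j$ on $O_j$. By \eqref{glue}, $Dg$ is admissible everywhere. We can also make $|g-h|$ smaller than any gauge, so Lemma~\ref{degree} finishes the proof.
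\end{proof}

\subsection{Triangulations and approximation on their edges}

\begin{lemma}\label{mesh}
For every gauge $\rho$ there is a triangulation of $\Omega$ by isosceles right triangles $T$ with $\diam T\le\min_T\rho$.
\end{lemma}

\begin{proof}
After decreasing $\rho$, we may assume that it is bounded and that its extension by zero is $\frac14$-Lipschitz on $\R^2$. The maximal closed dyadic squares $Q$ with $\diam Q\le\min_Q\rho$ tile $\Omega$. Maximality gives $\rho<\frac52\diam Q$ on $Q$. Hence the tiling is locally finite, and the side lengths of touching squares differ by a factor of at most $2$. Join the centre of each square to its corners, and to those midpoints of its sides which are corners of other squares.
\end{proof}

\begin{lemma}\label{faces}
Let $\K$ be a triangulation of a domain $\Omega$, with $1$-skeleton $\Sigma$, and let $\mu_P>0$ be given for each triangle $P$. Then there are numbers $\mu_\sigma>0$, one for each edge $\sigma$, with the following property. Let $\iota\colon\Sigma\to\R^2$ be a continuous injection which maps each $\sigma$ into $N(\sigma,\mu_\sigma)$ and moves its endpoints by at most $\mu_\sigma$. Then $\iota$ extends to a homeomorphism of $\Omega$ onto itself with $\iota(P)\subset N(P,\mu_P)$ for all $P$.
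\end{lemma}

\begin{proof}
Let $c_P$ be the centroid of $P$. Decrease $\mu_P$ so that the convex sets $P^*=N(P,\mu_P)$ form a locally finite family in $\Omega$, and so that $P^*$ contains no other centroid and no midpoint of an edge $\sigma\not\subset P$. Choose $\mu_\sigma<|\sigma|/2$ so that $N(\sigma,\mu_\sigma)\subset P^*\setminus\{c_P\}$ for both triangles $P\supset\sigma$, and so that all the other sets $P^*$ have distance greater than $\mu_\sigma$ from the midpoint of $\sigma$.

On $\partial P$, the linear homotopy from the identity to $\iota$ avoids $c_P$. So the interior $U_P$ of the Jordan curve $\iota(\partial P)$ satisfies $c_P\in U_P\subset P^*$. Let $\sigma\not\subset P$. The arc $\iota(\sigma)$ crosses the perpendicular bisector of $\sigma$ at a point outside $P^*$, and it can meet $\iota(\partial P)$ only at its endpoints. Hence it misses $U_P$. Thus the sets $U_P$ are components of $\R^2\setminus\iota(\Sigma)$, and the centroids show that they are distinct.

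By the Schoenflies theorem, $\iota$ extends to a continuous injection $\Omega\to\Omega$ with $\iota(P)=\overline U_P$. It is open, and it is proper because $\{P^*\}$ is locally finite. Hence it is onto.
\end{proof}

The next lemma is the main step. It finds a path along which a given map, after a change which hardly lengthens any edge, runs monotonically through a prescribed segment. It is essential that $\eta$ depends neither on the mesh nor on the Lipschitz constant of the map.

\begin{lemma}\label{straight}
Let $f\colon\Omega\to\Omega'$ be a homeomorphism of planar domains. Let $S$ be a closed segment, $\delta>0$ and $\tau\in(0,1)$, and assume that $N=N(S,\delta)\subset\Omega'$. There is $\eta>0$ with the following property. Let $\T$ be a triangulation of $\Omega$ and let $F\colon\Omega\to\R^2$ be a $\T$-affine map such that
\begin{equation}\label{close}
|F(a)-f(x)|\le\eta\quad\text{for all }x\in\St(a)
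\end{equation}
whenever $a$ is a vertex and $f(\St(a))$ meets $N$. Then there are a $\T$-affine map $G$ and a simple edge path $\gamma\subset f^{-1}(N)$ such that
\begin{enumerate}[\upshape(a)]
\item $|G(e)|\le(1+2\tau)|F(e)|$ for every edge $e$;
\item $|G-F|\le\delta$, and $G=F$ on every triangle not contained in $f^{-1}(N)$;
\item $G$ maps $\gamma$ onto $S$ weakly monotonically, and no edge joins two non-consecutive vertices of $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S=[0,L]\times\{0\}$, $f=(f_1,f_2)$ and $F=(u,v)$. Put
\[
\lambda=L/n,\qquad w=2\lambda/\tau,\qquad\eta=\tau\lambda/4,
\]
where $n\in\mathbb N$ is so large that $12w\le\tau\delta$. For a compact connected set $C\subset\Omega'$, let $V(C)$ be the set of vertices $a$ such that $f(\St(a))$ meets $C$. These are the vertices of the triangles which meet $f^{-1}(C)$, so they span a finite connected graph. Put $W=V(N)$.

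\step{1}{A new first coordinate}
Give each edge between vertices of $W$ the length $|u(e)|+\tau|F(e)|$, and let $d$ be the resulting path pseudometric on $W$. Then
\begin{equation}\label{dlower}
d(a,b)\ge(1+\tau)|u(a)-u(b)|,\qquad d(a,b)\ge\tau|v(a)-v(b)| .
\end{equation}
For $a\in W$ let $U(a)$ be the least integer multiple of $\lambda$ which is at least $\min_{\St(a)}f_1$. Define
\[
\tilde u(a)=\min_{b\in W}\big(U(b)+d(a,b)\big).
\]
This function is $1$-Lipschitz for $d$. By \eqref{close} and \eqref{dlower},
\begin{equation}\label{utilde}
u-\eta\le\tilde u\le U\le u+\eta+\lambda .
\end{equation}
We claim that for $a\in W$ and $j\in\mathbb Z$
\begin{equation}\label{gate}
\tilde u(a)=j\lambda\quad\text{if $f_1$ takes the value $j\lambda$ on $\St(a)$.}
\end{equation}
Indeed, $U(a)\le j\lambda$. If $U(b)=i\lambda$ with $i<j$, then $u(b)\le i\lambda+\eta$, while $u(a)\ge j\lambda-\eta$. Therefore
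\[
d(a,b)\ge(1+\tau)\big((j-i)\lambda-2\eta\big)\ge(j-i)\lambda ,
\]
which proves \eqref{gate}. In particular $\tilde u=j\lambda$ on the connected set of vertices $A_j=V(\{j\lambda\}\times[-w,w])$, for $0\le j\le n$.

\step{2}{A monotone walk}
Let $1\le j\le n$. Take a walk in $V([(j-1)\lambda,j\lambda]\times\{0\})$ from a vertex of $A_j$ to a vertex of $A_{j-1}$. Along it $\tilde u\le j\lambda$ and $|v|\le\eta$. Follow it up to the first vertex $a$ with $\tilde u(a)<j\lambda$.

Let $b$ attain the minimum which defines $\tilde u(a)$. Then $U(b)\le(j-1)\lambda$. Continue along a $d$-shortest path from $a$ to $b$. On this path $\tilde u=\tilde u(a)-d(a,\cdot)$, so $\tilde u$ does not increase. Stop at its first vertex $c$ with $U(c)\le(j-1)\lambda$.

We have $\min_{\St(c)}f_1\le(j-1)\lambda\le\max_{\St(c)}f_1$. The second inequality is clear if $c=a$. Otherwise it holds because $c$ lies in the star of its predecessor, where $f_1>(j-1)\lambda$. By \eqref{gate}, $\tilde u(c)=(j-1)\lambda$, and so $d(a,c)\le\lambda$. Now \eqref{dlower} gives $|v|\le\eta+\lambda/\tau$ on the path from $a$ to $c$. Hence $|f_2|\le2\eta+\lambda/\tau\le w$ on $\St(c)$, and $c\in A_{j-1}$.

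Join these $n$ walks inside the connected sets $A_j$. We obtain a walk in $W$ along which $|v|\le2w$ and $\tilde u$ decreases weakly from $L$ to $0$. Let $\gamma$ be a shortest subsequence which is still a walk with the same first and last vertex. It is a simple path with the same properties, and no edge joins two of its non-consecutive vertices.

\step{3}{Cutting off in the target}
On $W$ put $\tilde v=\sgn(v)(|v|-2w)_+$ and $\tilde F=(\tilde u,\tilde v)$. This map sends the vertices of $\gamma$ to $S$ in monotone order. By \eqref{utilde} and the definition of $d$,
\[
|\tilde F-F|\le3w\le\delta/4,\qquad|\tilde F(e)|\le(1+\tau)|F(e)| .
\]
Let $\zeta\colon\R^2\to[0,1]$ be $(4/\delta)$-Lipschitz, equal to $1$ on $N(S,\delta/4)$ and to $0$ outside $N(S,\delta/2)$. Put $G=F+\zeta(F)(\tilde F-F)$ on $W$, and $G=F$ at all other vertices.

If $a\in W$ and $\zeta(F(a))\neq0$, then $f(\St(a))\subset N$ by \eqref{close}. This gives (b). At the vertices of $\gamma$ we have $\zeta(F)=1$, which gives (c) and $\gamma\subset f^{-1}(N)$. On an edge with an endpoint outside $W$ we have $G=F$. On every other edge
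\[
|G(e)|\le(1+\tau)|F(e)|+\frac4\delta|F(e)|\cdot3w\le(1+2\tau)|F(e)| .\qedhere
\]
\end{proof}

\section{Proofs of the main results}

In Theorems~\ref{dom} and \ref{C1} the components of $\Omega$ can be treated separately. In their proofs we therefore assume that $\Omega$ is connected. We write $\Omega'=f(\Omega)$.

\subsection{Proof of Theorem~\ref{dom}}
We may assume that $\eps<1$. Put $\eps'=\eps\circ f^{-1}$.

\step{1}{The choice of $\eta$}
Take a triangulation $\K$ of $\Omega'$ and numbers $\mu_P>0$ such that the sets $P^*=N(P,\mu_P)$ lie in $\Omega'$ and
\begin{equation}\label{diamP}
\diam P^*<\min_{P^*}\eps' .
\end{equation}
Let $\Sigma$ be the $1$-skeleton of $\K$, and let $\mu_\sigma$ be given by Lemma~\ref{faces}.

Around each vertex $p$ of $\K$ choose a closed disc $B_p$ of radius $s_p$. We require that the doubled discs $2B_p$ form a disjoint, locally finite family in $\Omega'$, that $B_p$ meets only the edges $\sigma\ni p$, and that $s_p<\mu_\sigma$ for these edges. Choose $r_p\in(0,s_p/8)$ with
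\[
L_p:=\frac{s_p}{s_p-4r_p}\le1+\frac13\min_{2B_p}\eps' .
\]
Let $R\colon\Omega'\to\Omega'$ be the identity outside the discs $B_p$, and let
\[
R(p+t\xi)=p+L_p(t-4r_p)_+\xi\qquad(|\xi|=1,\ 0\le t\le s_p).
\]
This map is $L_p$-Lipschitz on $B_p$ and collapses $B(p,4r_p)$ to $p$. It maps each edge of $\K$ onto itself weakly monotonically. By local finiteness there is a gauge $\vartheta$ such that $B(f(x),\vartheta(x))\subset\Omega'$ and
\begin{equation}\label{theta}
\vartheta(x)<r_p\quad\text{whenever $B(f(x),\vartheta(x))$ meets $B_p$.}
\end{equation}

For $\sigma=[p,q]$ put $S_\sigma=\sigma\setminus(B(p,r_p)\cup B(q,r_q))$ and $N_\sigma=N(S_\sigma,\delta_\sigma)$. Take $\delta_\sigma\in(0,\mu_\sigma)$ so small that the sets $N_\sigma$ form a disjoint, locally finite family in $\Omega'$, that $N_\sigma$ meets no disc other than $B_p$ and $B_q$, and that $\delta_\sigma<\vartheta/2$ on $f^{-1}(N_\sigma)$. Let $\eta_\sigma$ be given by Lemma~\ref{straight} for $S_\sigma$, $\delta_\sigma$ and $\tau_\sigma=\frac16\min_{N_\sigma}\eps'$.

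Finally choose a gauge $\eta<\vartheta/2$ with $\eta<\eta_\sigma$ on $f^{-1}(N_\sigma)$ for all $\sigma$. It depends only on $f$ and $\eps$.

\step{2}{Straightening the edges}
Let $F$ and $\kappa$ be given, and put $m=(1+\eps)|DF|+\kappa$. Let $\T$ be a triangulation from Lemma~\ref{mesh}, and let $F_0$ be the $\T$-affine interpolant of $F$. We take $\T$ so fine that $F_0$ satisfies \eqref{close} for every $\sigma$ and that
\[
F_0(T)\subset B(f(x),\vartheta(x)/2),\qquad(1+\eps(x))|D_TF_0|<m(x)\qquad(x\in T\in\T).
\]
Apply Lemma~\ref{straight} to $F_0$ for each $\sigma$. The changes take place in the disjoint sets $f^{-1}(N_\sigma)$, so we can make them all at once. We get disjoint paths $\gamma_\sigma$ and a $\T$-affine map $G$ such that, for $x\in T\in\T$ and each edge $e$ of $T$,
\begin{equation}\label{Gest}
G(T)\subset B(f(x),\vartheta(x)),\qquad|G(e)|\le(1+\eps(x)/3)|F_0(e)| .
\end{equation}

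Let $G_1$ be the $\T$-affine interpolant of $R\circ G$. If $G(e)$ meets $B_p$, then $f(x)\in2B_p$ by \eqref{theta} and \eqref{Gest}, so $L_p\le1+\eps(x)/3$. Hence
\[
|G_1(e)|\le(1+\eps(x)/3)^2|F_0(e)|\le(1+\eps(x))|F_0(e)|,
\]
and \eqref{legs} gives
\begin{equation}\label{G1}
|D_TG_1|<m(x)\qquad(x\in T\in\T).
\end{equation}
The map $G_1$ sends $\gamma_\sigma$ onto $\sigma$ weakly monotonically. By \eqref{theta} and \eqref{Gest}, it equals $p$ on every triangle which meets $f^{-1}(B(p,3r_p))$. For the same reason, one endpoint of $\gamma_\sigma$ lies in $f^{-1}(B(p,2r_p))$ whenever $p\in\sigma$.

\step{3}{Joining the paths}
The simply connected domain $f^{-1}(B(p,3r_p))$ contains a closed polygonal disc $\Delta_p\supset f^{-1}(B(p,2r_p))$. Fix an interior point $o_p$ of $\Delta_p$. For $\sigma=[p,q]$, take a subarc of $\gamma_\sigma$ which joins $\partial\Delta_p$ to $\partial\Delta_q$ and is otherwise disjoint from these discs. Join the endpoints lying on $\partial\Delta_p$ to $o_p$ by polygonal arcs in $\Delta_p$ which meet only at $o_p$.

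We get polygonal arcs $\Gamma_\sigma$ from $o_p$ to $o_q$, which meet only at common endpoints. The map $G_1$ sends $\Gamma_\sigma$ onto $\sigma$ weakly monotonically, and
\begin{equation}\label{Gamma}
f(\Gamma_\sigma)\subset N(\sigma,\mu_\sigma),\qquad|f(o_p)-p|<\mu_\sigma\quad\text{for each endpoint $p$ of }\sigma .
\end{equation}

Subdivide $\T$ so that $\Gamma=\bigcup_\sigma\Gamma_\sigma$ and the points $o_p$ become subcomplexes. Every finite straight line graph in a triangle can be completed to a triangulation without further vertices. So we need new vertices only on the arcs added inside the discs $\Delta_p$.

Call an edge a \emph{chord} if both its endpoints lie on some $\Gamma_\sigma$ but the edge does not. By Lemma~\ref{straight}(c), each chord has an endpoint in some $\Delta_p$. Bisect each chord and join its midpoint to the two opposite vertices. The midpoint is not on $\Gamma$, so no new chords appear. The resulting triangulation $\T'$ has no chords. Only triangles meeting the discs $\Delta_p$ have been subdivided. Thus each triangle of $\T'$ either belongs to $\T$, or $G_1$ is constant on it.

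\step{4}{Filling the faces}
We can now choose $\ell_e>|G_1(e)|$ for the edges of $\T'$ so that, for every $\T'$-affine map $h$,
\begin{equation}\label{slack}
|h(e)|<\ell_e\ \text{ for all }e\quad\Longrightarrow\quad|D_Th|<m(x)\ \text{ for all }x\in T\in\T' .
\end{equation}
Indeed, on each triangle it suffices that the three numbers $\ell_e-|G_1(e)|$ are small. For triangles of $\T$ this follows from \eqref{legs} and \eqref{G1}. For the others it holds because $G_1$ is constant there.

Move the values of $G_1$ at the inner vertices of each $\Gamma_\sigma$ slightly along $\sigma$, so that they become strictly monotone. We get a $\T'$-affine map $G_2$ with $|G_2(e)|<\ell_e$, which maps each $\Gamma_\sigma$ homeomorphically onto $\sigma$.

By \eqref{Gamma} and Lemma~\ref{faces}, the injection $\iota=f\circ(G_2|_\Gamma)^{-1}$ extends from $\Sigma$ to a homeomorphism of $\Omega'$ with $\iota(P)\subset P^*$. So the sets $\Delta_P=f^{-1}(\iota(P))$, $P\in\K$, tile $\Omega$. Each of them is a closed polygonal disc triangulated by $\T'$, and $G_2$ maps $\partial\Delta_P$ homeomorphically onto $\partial P$. A dividing edge mapped into $\partial P$ would be mapped into one side of $P$, so it would be a chord.

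Thus Lemma~\ref{tutte} applies on each $\Delta_P$. The resulting maps agree on $\Gamma$ and form a $\T'$-affine homeomorphism $h\colon\Omega\to\Omega'$, to which \eqref{slack} applies. For $x\in\Delta_P$ both $h(x)$ and $f(x)$ lie in $P^*$, so $|h-f|<\eps$ by \eqref{diamP}.

\step{5}{Smoothing}
Apply Lemma~\ref{smoothing} to $h$, with $A=0$ and with the gauge $\eps-|h-f|$ in place of $\eps$. It gives a diffeomorphism $g\colon\Omega\to\Omega'$ with $|g-f|<\eps$ and $|Dg|<m$. \qed

\subsection{Proof of Theorem~\ref{C1}}
It suffices to obtain the bound $C\eps$ with an absolute constant $C$. We may assume that $4\eps<\min\{1,\dist(f,\partial\Omega')\}$.

\step{1}{Removing the critical points where $|Df|\ge\eps$}
Let $Df(x_0)\ne0$. After permuting coordinates, $\partial_1f_1(x_0)\ne0$. Then $\Phi=(f_1,x_2)$ is a $C^1$ chart near any sufficiently small closed disc $K'$ centred at $x_0$. Choose a closed rectangle $I\times J\subset\Phi(\operatorname{int}K')$ and a closed disc $K\subset K'$ centred at $x_0$ with $\Phi(K)\subset\operatorname{int}(I\times J)$. These properties persist under changes of $f$ which are small in $C^1(K')$.

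In this chart $f=(s,v(s,t))$, where $v$ is strictly monotone in $t$, say increasing. Let $\alpha,\beta\ge0$ be smooth on $\R$ and positive exactly in the interiors of $I$ and $J$, respectively. On $I\times J$ put
\begin{gather*}
c(s)=\int_J\beta(t)\,dt\Big/\int_J\beta(t)\,\partial_tv(s,t)\,dt,\\
\xi(s,t)=\alpha(s)\int_{\min J}^t\beta(t')\big(1-c(s)\partial_tv(s,t')\big)\,dt' .
\end{gather*}
Integration by parts shows that $c$ and $\xi$ are $C^1$. Both $\xi$ and $\nabla\xi$ vanish on the boundary of the rectangle. For all small $\rho>0$ we have in its interior
\[
\partial_t(v+\rho\xi)=(1-\rho\alpha\beta c)\,\partial_tv+\rho\alpha\beta>0 .
\]
So replacing $v$ by $v+\rho\xi$ gives a $C^1$ homeomorphism with no critical point in $K$ and no new critical points.

Cover the relatively closed set $\{|Df|\ge\eps\}$ by discs $K$ such that the discs $K'$ form a locally finite family. Make these changes one after another, with sufficiently small $\rho$. We obtain an injective $C^1$ map $F$ with $|F-f|+|DF-Df|<\eps$. Its image is $\Omega'$ by Lemma~\ref{degree}, and its critical set $Z$ lies in the open set $U=\{|DF|<2\eps\}$.

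\step{2}{Interpolation away from $Z$}
Let $\zeta\colon\Omega\to[0,1]$ be smooth, with $\zeta=0$ near $Z$ and $\zeta=1$ near $\Omega\setminus U$. Let $\T$ be a triangulation from Lemma~\ref{mesh}, let $F_0$ be the $\T$-affine interpolant of $F$, and put $H=F+\zeta(F_0-F)$. By refining $\T$ we can make $|H-F|+|DH-DF|$ smaller than any gauge on all closed triangles. We take $\T$ so fine that the following hold.
\begin{enumerate}[\upshape(a)]
\item $|H-F|+|DH-DF|<\eps$. On $\supp\zeta$, moreover, $|DH-DF|$ is less than half the least singular value of $DF$.
\item $\zeta=1$ on each triangle not contained in $U$, so that $H$ is affine there.
\item $\max_T\eps\le2\min_T\eps$ and $\diam H(T)<\min_T\eps$ for each $T$.
\end{enumerate}
By (a), $H$ is locally injective. By Lemma~\ref{degree} it is a homeomorphism onto $\Omega'$.

\step{3}{A piecewise linear map on the edges}
We proceed as in \cite{HP}. Take small disjoint closed discs centred at the images $H(a)$ of the vertices, each meeting only the arcs $H(e)$ with $e\ni a$. At each end of an arc $H(e)$, replace the part from the centre of the disc to the last point in the disc by a radius. The remaining middle arcs are pairwise disjoint, and each misses the radii belonging to other edges. Replace them by inscribed polygonal lines, so close that this remains true. Finally erase the loops from the path obtained for $e$, and parametrise it on $e$ with constant speed.

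None of these operations increases length. We get a piecewise linear injection $\varphi$ on the $1$-skeleton, whose speed on $e$ is at most the maximal speed of $H$ on $e$. It equals $H$ at the vertices and on each edge where $H$ is affine. Moreover, $\varphi(e)$ lies in a prescribed neighbourhood of $H(e)$.

By (c) there are $\mu_T>0$ with $\diam H(N(T,\mu_T))<\min_T\eps$. We can arrange that Lemma~\ref{faces} applies to $H^{-1}\circ\varphi$. Then the polygons bounded by the curves $\varphi(\partial T)$ tile $\Omega'$, and each lies in the corresponding set $H(N(T,\mu_T))$.

\step{4}{Extension and smoothing}
If $T\not\subset U$, put $h=H$ on $T$. If $T\subset U$, then the speed of $\varphi$ on $\partial T$ is at most $6\min_T\eps$, and we let $h$ be the extension from Theorem~\ref{ext}. Then $h\colon\Omega\to\Omega'$ is a homeomorphism which is affine on the triangles of a subdivision of $\T$. We have $|h-F|<2\eps$, and $|Dh-DF|<C\eps$ on each closed triangle, with an absolute constant $C\ge2$.

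At a vertex in $U$ we have $|DF|<C\eps$. Near a vertex outside $U$ we have $h=H$, so by (a) all convex combinations of the adjacent derivatives are invertible. Lemma~\ref{smoothing}, with $A=DF$ and $m=C\eps$, finishes the proof. \qed

\subsection{Proof of Theorem~\ref{main}}
Clearly (ii) implies (i).

\step{1}{Spaces satisfying (A)}
We show that (ii) follows already from the hypothesis of Lemma~\ref{smoothfine}, which is implied by (i). By that lemma $|Df|$ has locally absolutely continuous norm. Fix $\eps_0\in(0,1)$, and let $\delta_j$ be given by Lemma~\ref{stable} for $O_j$ and $2^{-j}\eps_0$. Choose a gauge $\eps\le\eps_0$ such that $\|\eps\|_X\le\eps_0$ and, for all $j$,
\[
\eps\le\delta_j\ \text{ on }O_j,\qquad\|\eps(1+|Df|)\chi_{O_j}\|_X\le\delta_j/2 .
\]
Let $\eta$ be given by Theorem~\ref{dom}. Lemma~\ref{smoothfine} provides a smooth $F$ with
\begin{equation}\label{needF}
|F-f|<\eta,\qquad\|(DF-Df)\chi_{O_j}\|_X\le\delta_j/4\quad\text{for all }j .
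\end{equation}
Apply Theorem~\ref{dom} with any gauge $\kappa\le\eps$. The resulting diffeomorphism $g$ satisfies $|g-f|<\eps$ and
\[
(|Dg|-|Df|)_+\le2|DF-Df|+\eps(1+|Df|).
\]
So Lemma~\ref{stable} applies on each $O_j$, and $\|Dg-Df\|_X\le\sum_j2^{-j}\eps_0=\eps_0$. Also $\|g-f\|_X\le\eps_0$ and $\|g-f\|_{L^\infty}\le\eps_0$. This proves (ii).

\step{2}{Rearrangement invariant spaces}
Assume (i). If (A) holds, then Lemma~\ref{smoothfine} gives (iii). Otherwise $X\hookrightarrow L^\infty$, so $Df$ is a uniform limit of continuous functions and $f\in C^1$.

Now assume (iii). If $f\in C^1$, then (ii) follows from Theorem~\ref{C1}, applied with a gauge which is small in $X$ and in $L^\infty$. Otherwise $|Df|$ has locally absolutely continuous norm. Since $Df\ne0$ on a set of positive measure, this forces $\varphi_X(0+)=0$, which is (A).

Take discs $O\Subset O'\Subset\Omega$ and write $Df\chi_{O'}=u_1+u_2$, with $u_1$ bounded and $\|u_2\|_X$ as small as we like. Let $\omega_r$ be a standard mollifier. Then $u_1*\omega_r\to u_1$ boundedly and in measure, hence in $X$ on $O$ by (A). Also $\|(u_2*\omega_r)\chi_O\|_X\le\|u_2\|_X$ by \eqref{HLP}. So the mollifications of $f$ satisfy \eqref{localH}, and Step~1 gives (ii). \qed

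\subsection{Proof of Corollary~\ref{universal}}
Fix $t\in(0,\frac12)$. We repeat Step~1 of the previous proof with $X=L^1$ and $\eps_0=t$, but with a particular choice of $F$. Let $\omega$ be a standard mollifier supported in the unit disc, and put
\[
F(x)=\int f(x+\rho(x)z)\,\omega(z)\,dz,\qquad\rho=\sum_jc_j\psi_j .
\]
If the numbers $c_j>0$ are small enough, then $F$ is smooth and satisfies \eqref{needF}, and $\rho$ is $t$-Lipschitz on $\R^2$. For $|z|\le1$ the map $x\mapsto x+\rho(x)z$ is injective and $(1+t)$-Lipschitz, with Jacobian between $1-t$ and $1+t$. So for $\Leb(E)=s$
\[
\int_E|DF|\le\frac{1+t}{1-t}\int_0^{(1+t)s}|Df|^*\le\frac{(1+t)^2}{1-t}\int_0^s|Df|^* .
\]
Since $\int_0^s|Df|^*\ge c\min\{s,1\}$ for some $c>0$, we can choose $\kappa$ with $\kappa^{**}\le t|Df|^{**}$. Letting $t\to0$, we obtain diffeomorphisms $g_k$ with
\[
\|g_k-f\|_{L^\infty}+\|Dg_k-Df\|_{L^1}\to0,\qquad|Dg_k|^{**}\le(1+\tfrac1k)|Df|^{**} .
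\]
For any r.i.\ space $X$, \eqref{HLP} and the Fatou property give $\|Dg_k\|_X\to\|Df\|_X$.

Suppose now that $|Df|$ has absolutely continuous norm in $X$, so that $\varphi_X(0+)=0$. Put $u_k=|Dg_k-Df|$, and for a small $s>0$ let $E_k=\{u_k>\|u_k\|_{L^1}/s\}$. Then $u_k\chi_{\Omega\setminus E_k}\to0$ in $L^1\cap L^\infty$, hence in $X$. Since $\Leb(E_k)\le s$ and $u_k^{**}\le3|Df|^{**}$, \eqref{HLP} gives for every $M>0$
\[
\|u_k\chi_{E_k}\|_X\le3M\varphi_X(s)+3\|Df\chi_{\{|Df|>M\}}\|_X .
\]
Choosing first $M$ large and then $s$ small, we conclude that $\|u_k\|_X\to0$. \qed

\section{Two counterexamples}

In this section $\zeta\colon\R\to[0,1]$ is smooth, with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$.

\begin{example}\label{ex1}
Let $\Omega$ be the unit disc. There are an open set $E\subset\Omega$ and a homeomorphism $f\in W^1X$, where $\|u\|_X=\|u\|_{L^1(\Omega)}+\|u\|_{L^\infty(E)}$, for which condition (i) of Theorem~\ref{main} holds and (ii) fails.
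\end{example}

\begin{proof}
The map will exchange the order of two tangent curves. For $0<r<2$ put $f(re^{i\theta})=re^{i\phi(r,\theta)}$, and let $f(0)=0$. Here
\[
\phi=\theta\ \text{ if }|\theta|\le r/4,\qquad\phi=\theta+2\pi-2r\ \text{ if }|\theta-r|\le r/4 .
\]
We extend $\phi$ by $\phi(r,\theta+2\pi)=\phi(r,\theta)+2\pi$, and by linear interpolation in $\theta$ on the remaining intervals. It is strictly increasing in $\theta$, so $f$ is a homeomorphism. Away from $0$ it is locally Lipschitz, with $|Df|\le C/r$. Let
\[
E=\{re^{i\theta}:0<r<1,\ |\theta|<r/8\text{ or }|\theta-r|<r/8\}.
\]
Near each point of $\overline E\setminus\{0\}$ we have $f(z)=z$ or $f(z)=ze^{-2ir}$. So $|f-z|\le2r^2$ and $|Df-I|\le Cr$ on $E$, and $f\in W^1X$.

The maps $F_t=z+\zeta(r/t)(f-z)$ satisfy $\|DF_t-Df\|_X\le Ct$. Each of them is Lipschitz near $\overline\Omega$ and smooth near $\overline E$, so its mollifications converge to it in $W^1X$. This proves (i).

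Suppose that $g_n$ are diffeomorphisms with $\|Dg_n-Df\|_X\to0$. We may assume that $g_n(0)=0$. The derivatives converge uniformly on $E$, and so $Dg_n(0)\to I$. Consider the curves $c_0(r)=r$ and $c_1(r)=re^{ir}$, $0\le r\le\frac12$. Their images under $g_n$ converge in $C^1$ to $r$ and $re^{-ir}$, respectively. For large $n$ these images are graphs over intervals containing $[0,\frac14]$, and at $\frac14$ the second lies below the first.

Fix such an $n$ and write $g_n=(u,v)$. In a small rectangle around $0$ we have $\partial_1u>0$ and $\det Dg_n>0$. For small $s>0$, the level set $\{u=s\}$ in this rectangle is a graph over the $x_2$-axis, along which $v$ increases with $x_2$. It meets $c_0$ where $x_2=0$ and $c_1$ where $x_2>0$. So at $s$ the second graph lies above the first. The two graphs therefore cross away from the origin, which contradicts injectivity.
\end{proof}

The second example uses a Cantor function extended to be constant on cones, as in the Lavrentiev examples of \cite{BDS}. The obstruction here is linking, which restricts diffeomorphisms but not smooth maps.

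\begin{example}\label{ex2}
Let $\Omega$ be the ball $\{|x|<2\}$ in $\R^3$. There are a weight $w\in L^1(\Omega)$, $w\ge1$, and a homeomorphism $f\in W^1X$, where $X=L^1(w\,dx)$, for which the analogue of (i) holds and that of (ii) fails.
\end{example}

\begin{proof}
Write $x=(x_1,x')$ and $r=|x'|$. Regard the ternary Cantor set $\mathcal C$ as a subset of the $x_1$-axis, and let $c\colon\R\to[0,1]$ be the Cantor function. With a standard mollifier $\omega$ supported in $[-1,1]$, put
\[
v(x)=\int c(x_1+rs)\,\omega(s)\,ds,\qquad f(x)=x+20\,v(x)e_1 .
\]
The function $v$ is continuous, non-decreasing in $x_1$ and smooth outside $\mathcal C$, and $|\nabla v|\le C/r$. So $f$ is a $W^{1,1}$ homeomorphism on $\Omega$. For each component $J=(a,b)$ of $[0,1]\setminus\mathcal C$, $v$ is constant on the double cone $\{r<\dist(x_1,\R\setminus J)\}$.

Choose an increasing sequence $(t_k)_{k\in\mathbb Z}$ in $J$ with limits $a$ and $b$. Consider the circles with diameters $[t_{2k},t_{2k+3}]$, lying in $\{x_3=0\}$ for even $k$ and in $\{x_2=0\}$ for odd $k$. They are disjoint, and consecutive ones are linked. If the sequence is fine enough, they lie in the double cone. Enumerate the circles for all $J$ as $R_i$. Their total length is at most $2\pi$.

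Let $T_i=N(R_i,\rho_i)$ be thin solid tori. If the radii $\rho_i$ are small, there are smooth $\zeta_i\colon\R^3\to[0,1]$, equal to $1$ on $T_i$, with $\sum_i\|\nabla\zeta_i\|_{L^1}<\infty$, whose supports are disjoint compact subsets of the cones with diameters tending to zero. Put
\[
w=1+\sum_i\frac{\chi_{T_i}}{\pi\rho_i^2}.
\]
Then $\int(w-1)\le2\pi$. Since $Df=I$ on the tori, $f\in W^1X$.

For $t>0$ let $I_t$ be the finite set of indices $i$ such that $\supp\zeta_i$ meets $\{r\ge t\}$. Put
\[
\xi_t=1-\big(1-\zeta(r/t)\big)\Big(1-\sum_{i\in I_t}\zeta_i\Big),\qquad F_t=x+20\,\xi_tv\,e_1 .
\]
The function $\xi_t$ vanishes near $\mathcal C$, so $F_t$ is smooth. It is constant on each torus, so $DF_t=Df$ there. Moreover
\[
|DF_t-Df|\le C\Big(\frac1r+\sum_i|\nabla\zeta_i|\Big)\chi_{\{r\le2t\}} .
\]
Hence $\|DF_t-Df\|_X\to0$ as $t\to0$, and (i) holds.

Let $g$ be a diffeomorphism of $\Omega$ into $\R^3$. Each $T_i$ is foliated by circles parallel to $R_i$. For one of them, $R_i'$, the length of $g(R_i')$ is at most $(\pi\rho_i^2)^{-1}\int_{T_i}|Dg|$. The images of consecutive circles in a chain are linked, so their convex hulls meet. Hence $|g(be_1)-g(ae_1)|$ is at most the total length of the curves $g(R_i')$ in the chain over $(a,b)$. Since $g$ is smooth and $\mathcal C$ has length zero, summing over $J$ gives
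\[
|g(e_1)-g(0)|\le\int|Dg|(w-1)\le2\sqrt3\,\pi+\|Dg-Df\|_X .
\]
But $|f(e_1)-f(0)|=21$. Therefore $2\|g-f\|_{L^\infty}+\|Dg-Df\|_X\ge10$, and (ii) fails.
\end{proof}

\begin{thebibliography}{00}

\bibitem{BDS} A.~Kh.~Balci, L.~Diening and M.~Surnachev, New examples on Lavrentiev gap using fractals, \textit{Calc. Var. Partial Differential Equations} \textbf{59} (2020), Paper No.~180.

\bibitem{Ball} J.~M.~Ball, Singularities and computation of minimizers for variational problems, in \textit{Foundations of Computational Mathematics (Oxford, 1999)}, London Math. Soc. Lecture Note Ser. 284, Cambridge Univ. Press, 2001, 1--20.

\bibitem{BS} C.~Bennett and R.~Sharpley, \textit{Interpolation of Operators}, Academic Press, 1988.

\bibitem{C} D.~Campbell, Diffeomorphic approximation of planar Sobolev homeomorphisms in Orlicz--Sobolev spaces, \textit{J. Funct. Anal.} \textbf{273} (2017), 125--205.

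\bibitem{CDV} D.~Campbell, L.~D'Onofrio and T.~V\'itek, \textit{Diffeomorphic approximation of piecewise affine homeomorphisms}, arXiv:2507.02854.

\bibitem{CGSS} D.~Campbell, L.~Greco, R.~Schiattarella and F.~Soudsk\'y, Diffeomorphic approximation of planar Sobolev homeomorphisms in rearrangement invariant spaces, \textit{ESAIM Control Optim. Calc. Var.} \textbf{27} (2021), Paper No.~90; arXiv:2005.04998.

\bibitem{CCPS} P.~Cavaliere, A.~Cianchi, L.~Pick and L.~Slav\'ikov\'a, Norms supporting the Lebesgue differentiation theorem, \textit{Commun. Contemp. Math.} \textbf{20} (2018); arXiv:1512.03202.

\bibitem{F} M.~S.~Floater, One-to-one piecewise linear mappings over triangulations, \textit{Math. Comp.} \textbf{72} (2003), 685--696.

\bibitem{HP} S.~Hencl and A.~Pratelli, Diffeomorphic approximation of $W^{1,1}$ planar Sobolev homeomorphisms, \textit{J. Eur. Math. Soc.} \textbf{20} (2018), 597--656.

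\bibitem{IKO} T.~Iwaniec, L.~V.~Kovalev and J.~Onninen, Diffeomorphic approximation of Sobolev homeomorphisms, \textit{Arch. Ration. Mech. Anal.} \textbf{201} (2011), 1047--1067.

\bibitem{MP} C.~Mora-Corral and A.~Pratelli, Approximation of piecewise affine homeomorphisms by diffeomorphisms, \textit{J. Geom. Anal.} \textbf{24} (2014), 1398--1424.

\bibitem{OAI} OpenAI, \textit{Strong diffeomorphic approximation in three dimensions for $1\le p\le2$} and \textit{Strong diffeomorphic approximation in three dimensions for $p>2$}, preprints (2026), github.com/openai/math.

\bibitem{PS1} A.~Petrunin and S.~Stadler, Metric-minimizing surfaces revisited, \textit{Geom. Topol.} \textbf{23} (2019), 3111--3139.

\bibitem{PS2} A.~Petrunin and S.~Stadler, Monotonicity of saddle maps, \textit{Geom. Dedicata} \textbf{198} (2019), 181--188.

\bibitem{T} W.~T.~Tutte, How to draw a graph, \textit{Proc. London Math. Soc. (3)} \textbf{13} (1963), 743--767.

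\bibitem{V} A.~Visintin, Strong convergence results related to strict convexity, \textit{Comm. Partial Differential Equations} \textbf{9} (1984), 439--466.

\end{thebibliography}
\end{document}
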